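\documentclass[preprint,prd,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal bounds on the decay $\tau\to\pi'\nu_\tau$ in the extended
Nambu--Jona-Lasinio model and a limit from QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay $\tau\to\pi'(1300)\nu_\tau$ is calculated in the extended
Nambu--Jona-Lasinio model, with all transitions between pseudoscalar and
axial-vector mesons summed exactly. For one radial excitation the constant
$F_{\pi'}$ is found in closed form. An optimal upper bound is then proved for any
number of excitations and any form factors that keep the quark mass constant.
It also holds without the derivative expansion of the quark loops. For the standard
parameters it gives $F_{\pi'}<0.60$ MeV, and for an arbitrary cutoff
$F_{\pi'}<0.95$ MeV. The published values of about 5 MeV are therefore
incompatible with the model.

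In QCD, positivity gives $F_{\pi'}<2.3$ MeV for a narrow state, and a branching
fraction below $1.5\cdot10^{-5}$ for all spin-zero states of the non-strange axial
current above 1.3 GeV. These two limits need no spectral ansatz. They assume that one
Borel transform exceeds its five-loop perturbative value by at most 30\%.

\vspace*{0.5cm}
\noindent PACS: 11.30.Rd; 11.55.Hx; 12.39.Fe; 13.35.Dx
\end{abstract}

\maketitle

\section{Introduction}

The extended Nambu--Jona-Lasinio (NJL) model describes radially excited mesons by
means of form factors in the four-quark interaction \cite{VW,VEN}. Ahmadov and
Volkov \cite{AV} applied it to $\tau\to\pi'(1300)\nu_\tau$ with intermediate $a_1$
and $a_1'$ mesons. They found $F_{\pi'}=4.68$ MeV and a width of
$2.21\cdot10^{-13}$ MeV, in the normalization $F_\pi=93$ MeV. The later review
\cite{VPN} gives 5 MeV and $1.04\cdot10^{-13}$ MeV. Earlier calculations gave much
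less: 0.48 MeV without axial-vector mesons \cite{VW} and 0.57 MeV with one of them
\cite{VEN}. All these works use one quadratic form factor and expand the quark
loops in derivatives. They leave open how large $F_{\pi'}$ can be in a model of
this type.

Chiral symmetry requires $F_{\pi'}$ to vanish with $m_\pi^2$
\cite{Dominguez,HKR}, and lattice calculations see a strong suppression
\cite{McNeile,Mastropas}. QCD sum rules with a Breit--Wigner ansatz give
$2.20(46)$ MeV \cite{MK}, and $2.23(40)$ or $1.63(26)$ MeV without or with
instantons \cite{Narison}. A lattice positivity constraint, scaled from
$m_\pi=289$ MeV, leaves room for the first of these values \cite{Boyle}.
The decay has not been observed. CLEO \cite{CLEO} set upper limits of
$1.0\cdot10^{-4}$ and $1.9\cdot10^{-4}$ on its branching fraction in the $\rho\pi$
and $\sigma\pi$ channels. The experimental interval used in \cite{AV} coincides
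with these two limits multiplied by the $\tau$ width, so it contains no lower bound.

In this work we find the largest value of $F_{\pi'}$ that the model allows. We
first solve the mixing of $\pi,\pi',a_1,a_1'$ exactly. We then admit arbitrarily
many form factors and keep the full energy dependence of the loops. The method is
a comparison of three spectral moments, in the spirit of the sum rules of the
random phase approximation \cite{RPA}. The approximation of \cite{VEN} turns out
to be the extreme case of the whole class. Finally, we give a limit that does not
use the model. Isospin breaking and electromagnetic corrections are neglected
throughout, and the model is treated at leading order in $1/N_c$.

\section{Lagrangian of the quark-meson interactions}

Consider $N$ pseudoscalar fields $\pi_i^a$ and $N$ axial-vector fields
$a^a_{i\mu}$, collected into columns. The part of the bosonized Lagrangian that we
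need is
\begin{eqnarray}
\mathcal L&=&\bar q\Big[i\hat\partial-m+\sum_{i=1}^N f_i\,\tau^a
\Big(i\gamma_5\pi^a_i+\frac12\gamma^\mu\gamma_5a^a_{i\mu}\Big)
+\frac12\tau^a\gamma^\mu\gamma_5\mathcal A^a_\mu\Big]q\nonumber\\
&&-\frac12\pi^{aT}g^{-1}\pi^a+\frac12a^{aT}_\mu h^{-1}a^{a\mu}.
\label{L}
\end{eqnarray}
Here $m$ is the constituent quark mass and $\mathcal A$ is the source of the weak
axial current. The form factors $f_i(k)$ are real, linearly independent functions
of the quark momentum $k<\Lambda_3$ in the meson rest frame, and $f_1=1$.

The symmetric matrices $g>0$ and $h\ge0$ are the four-quark couplings. A singular
$h$ is understood as a limit. By chiral symmetry the scalar and vector mesons have
the same couplings. As in \cite{VW,VEN}, the ground-state currents are not coupled
directly to the excited ones: $g_{1i}=h_{1i}=0$ for $i>1$.

With $E=\sqrt{k^2+m^2}$, the loop integrals are
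\begin{equation}
U_{ij}=\frac{2N_c}{\pi^2}\int_0^{\Lambda_3}\frac{k^2dk}{E}f_if_j,\qquad
T_{ij}(s)=\frac{2N_c}{\pi^2}\int_0^{\Lambda_3}\frac{k^2dk}{E}\frac{f_if_j}{4E^2-s}.
\end{equation}
We write $T=T(0)$. In the usual notation $U_{ij}=8I_1^{f_if_j}$ and
$T_{ij}=4I_2^{f_if_j}$. The quark mass is constant if the excited tadpoles vanish,
and the gap equation then has its standard form \cite{VW}:
\begin{equation}
U_{1i}=0\quad(i>1),\qquad m=m_0+g_{11}U_{11}m,
\label{gap}
\end{equation}
where $m_0>0$ is the current quark mass. Stability of the vacuum means that
$\mathcal M=g^{-1}-U$ is positive definite. For $e=(1,0,\dots,0)^T$,
Eq.~(\ref{gap}) gives
\begin{equation}
\mathcal Me=we,\qquad w=\frac{m_0}{mg_{11}}.
\label{w}
\end{equation}

Let the fields depend on time only, and put $s=-\partial_t^2$. Spin zero is
carried by $\pi$ and by the time components $a\equiv a_0$ and
$\mathcal A\equiv\mathcal A_0$. We fix the isospin index and put
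$b=a+e\mathcal A$, $y_P=\sum f_i\pi_i$, $y_A=\sum f_ib_i$.
For each quark momentum, the Dirac Hamiltonian splits into $4N_c$ two-level systems
with energies $\pm E$. The transition element is $v=y_P-imy_A/2E$, up to a phase
and the sign convention for $b$. In second order each system contributes, up to a
total derivative,
\begin{equation}
v^*\frac1{2E-i\partial_t}v=\frac1{2E}\Big[y_P^2+(\dot y_P-my_A)
\frac1{4E^2-s}(\dot y_P-my_A)\Big].
\end{equation}
Summing with the measure $4N_ck^2dk/2\pi^2$, we obtain
\begin{equation}
\mathcal L_2=\frac12(\dot\pi-mb)^TT(s)(\dot\pi-mb)-\frac12\pi^T\mathcal M\pi
+\frac12a^Th^{-1}a.
\label{L2}
\end{equation}

The usual derivative expansion replaces $T(s)$ by $T$. In that approximation the
spin-one fields have the kinetic matrix $T/6$ \cite{VEN}. The vector masses are
then given by $h^{-1}u=(M_\rho^2/6)Tu$, and $M_{a_1}^2=M_\rho^2+6m^2$. Hence the
eigenvalues of $1+m^2hT$ are
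\begin{equation}
Z=1+\frac{6m^2}{M_\rho^2}=\Big(1-\frac{6m^2}{M_{a_1}^2}\Big)^{-1},\qquad
Z'=1+\frac{6m^2}{M_{\rho'}^2},\quad\dots
\label{Z}
\end{equation}

We shall also need $J_n=\int_0^{\Lambda_3}k^2E^ndk$. For $\Lambda_3=m\sinh t$,
\begin{equation}
J_{-3}=t-\tanh t,\qquad J_{-1}=\frac{m^2}4(\sinh2t-2t),\qquad
J_1=\frac{m^4}{32}(\sinh4t-4t).
\label{J}
\end{equation}
They define two constants that do not depend on the form factors:
\begin{equation}
F_0^2=m^2T_{11}=\frac{N_cm^2J_{-3}}{2\pi^2},\qquad
\kappa=\frac{J_{-3}J_1}{J_{-1}^2}-1.
\end{equation}
The standard parameters are $m=280$ MeV and $\Lambda_3=1.03$ GeV. They give
$J_{-3}=1.0487$, $J_{-1}=6.0047m^2$, $J_1=48.941m^4$, and thus $F_0=111.8$ MeV and
$\kappa=0.4234$.

\section{The decay $\tau\to\pi\nu_\tau$ and the sum rules}

Eliminating $a$ from (\ref{L2}) sums all pseudoscalar--axial transitions:
\begin{equation}
\mathcal L_2=\frac12(\dot\pi-me\mathcal A)^TK(s)(\dot\pi-me\mathcal A)
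-\frac12\pi^T\mathcal M\pi,\qquad K(s)^{-1}=T(s)^{-1}+m^2h.
\label{K}
\end{equation}
Eliminating $\pi$ as well leaves $\frac12\mathcal A\,\Pi(s)\mathcal A$, where
\begin{equation}
\Pi(s)=m^2e^T\Big[K(s)+sK(s)\big(\mathcal M-sK(s)\big)^{-1}K(s)\Big]e
=\int\frac{s'\,d\nu(s')}{s'-s}.
\label{Pi}
\end{equation}
The measure $\nu$ is the spin-zero spectral function of the axial current. A state
with mass $M_n$ and decay constant $F_n$ contributes $F_n^2\delta(s-M_n^2)$.
The width for decay into spin-zero states is
\begin{equation}
\Gamma_{J=0}=\frac{G_F^2|V_{ud}|^2m_\tau^3}{8\pi}
\int_0^{m_\tau^2}\Big(1-\frac s{m_\tau^2}\Big)^2d\nu(s).
\label{width}
\end{equation}
For the pion with $F_\pi=93$ MeV this is $2.46\cdot10^{-10}$ MeV. For a state at
1300 MeV it is $6.22\cdot10^{-15}(F_{\pi'}/{\rm MeV})^2$ MeV. The total $\tau$
width is $2.267\cdot10^{-9}$ MeV.

Our main tools are the moments of $\nu$ and their relative variance,
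\begin{equation}
S_j=\int s^jd\nu(s),\qquad \Delta=\frac{S_0S_2}{S_1^2}-1.
\end{equation}

In the derivative expansion $K\equiv K(0)$ is a constant matrix. The physical
states solve $\mathcal Mv_n=M_n^2Kv_n$ with $v_n^TKv_l=\delta_{nl}$. From
(\ref{K}) and (\ref{w}),
\begin{equation}
F_n=m\,e^TKv_n,\qquad M_n^2F_n=mw\,e^Tv_n=\frac{m_0}{g_{11}}\,e^Tv_n.
\label{PCAC}
\end{equation}
The second equality is the axial Ward identity. It makes $F_n$ vanish in the chiral
limit for every massive state. Using $\sum_nv_nv_n^T=K^{-1}$, we find
\begin{equation}
S_0=m^2K_{11},\qquad S_1=m^2w,\qquad S_2=m^2w^2(K^{-1})_{11},
\end{equation}
and therefore
\begin{equation}
1+\Delta=K_{11}\big[(T^{-1})_{11}+m^2h_{11}\big].
\label{D1}
\end{equation}
For $N=1$ we recover the standard relation $F_\pi^2=F_0^2/Z$.

Note that (\ref{K}) contains no axial-vector resonance denominator. The reason is
that an axial-vector line attached to a spin-zero state is contracted with its
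momentum:
\begin{equation}
\frac{g^{\mu\nu}-p^\mu p^\nu/M_{a_1}^2}{M_{a_1}^2-p^2}\,p_\nu=\frac{p^\mu}{M_{a_1}^2}.
\end{equation}
In \cite{AV} these lines carry Breit--Wigner factors at $p^2=M_{\pi'}^2$. They give
$F_{\pi'}$ an imaginary part of size 4.5 MeV. This part is not proportional to
$m_\pi^2$, so it violates (\ref{PCAC}).

\section{The decay $\tau\to\pi'\nu_\tau$ in the extended NJL model}

\subsection{One radial excitation}

Let $N=2$ and $\Gamma=T_{12}/\sqrt{T_{11}T_{22}}$. For $2\times2$ matrices,
(\ref{D1}) reads $\Delta=[(K^{-1})_{12}]^2/\det K^{-1}$. Since $h$ is diagonal,
$(K^{-1})_{12}=(T^{-1})_{12}$. By (\ref{Z}), $\det K^{-1}=ZZ'\det T^{-1}$. Thus
\begin{equation}
\Delta=\frac{\Gamma^2}{(1-\Gamma^2)ZZ'}.
\label{D2}
\end{equation}
For two states we also have
$S_0S_2-S_1^2=F_\pi^2F_{\pi'}^2(M_{\pi'}^2-m_\pi^2)^2$. The ratio
$r=F_{\pi'}/F_\pi$, taken positive, therefore satisfies
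\begin{equation}
r(M^2-m_\pi^2)=\sqrt\Delta\,(m_\pi^2+r^2M^2)
\label{quad}
\end{equation}
with $M=M_{\pi'}$. The product of the two roots is $m_\pi^2/M^2$. The pion is the
pseudo-Goldstone boson on the branch where it dominates $S_1$, which is the
Gell-Mann--Oakes--Renner sum. This selects the smaller root:
\begin{equation}
r(\Delta,M)=\frac{2\sqrt\Delta\,m_\pi^2}
{M^2-m_\pi^2+\sqrt{(M^2-m_\pi^2)^2-4\Delta m_\pi^2M^2}}.
\label{r}
\end{equation}
Equations (\ref{D2}) and (\ref{r}) are exact in $m_\pi$. At leading order,
\begin{equation}
F_{\pi'}=F_\pi\,\frac{\Gamma}{\sqrt{(1-\Gamma^2)ZZ'}}\,\frac{m_\pi^2}{M_{\pi'}^2}.
\end{equation}
The case $Z=Z'=1$ is the formula of \cite{VW}, and $Z'=1$ corresponds to
\cite{VEN}. Each axial-vector meson lowers the ratio $F_{\pi'}/F_\pi$.

For the standard form factor $f_2=1+dk^2$ one has
$\Gamma^2/(1-\Gamma^2)=\kappa$, as shown below. With $M_\rho=775$ MeV and
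$M_{\rho'}=1465$ MeV we get $ZZ'=2.174$ and $\Delta=0.195$. For $m_\pi=139.57$ MeV
and $M_{\pi'}=1300$ MeV this gives $r=5.2\cdot10^{-3}$. Normalized to
$F_\pi=93$ MeV, the result is $F_{\pi'}=0.48$ MeV.

In \cite{AV} the axial-vector sector is fixed differently. The masses 1230 and
1647 MeV, for which $Z=1.451$ and $Z'=1.210$, are combined with the vector mixing
angles $\beta=79.85^\circ$ and $\beta_0=61.44^\circ$. This amounts to
$h_{12}\ne0$, which does not affect (\ref{D1}) or (\ref{r}). Expanding $K$ and
$K^{-1}$ in the axial-vector eigenstates, we have
\begin{eqnarray}
\frac{K_{11}}{T_{11}}&=&\frac{\cos^2(\beta-\beta_0)}Z
+\frac{\sin^2(\beta-\beta_0)}{Z'}=0.703,\nonumber\\
T_{11}(K^{-1})_{11}&=&\frac{Z\sin^2(\beta+\beta_0)+Z'\cos^2(\beta+\beta_0)}
{\sin^22\beta_0}=1.849.
\end{eqnarray}
Hence $F_\pi=93.7$ MeV, $\Delta=0.300$ and $F_{\pi'}=0.60$ MeV. With the inputs of
\cite{AV}, the width is thus a hundred times smaller than reported there.

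\subsection{Arbitrary form factors}

We now show that, for any $N$, $f_i$, $g$ and $h$ admitted in Section II,
\begin{equation}
\Delta\le\kappa\,\frac{S_0}{F_0^2}<\frac{2\pi^2S_0}{N_cm^2}.
\label{main}
\end{equation}
We use the identity $1/(A^{-1})_{11}=\min c^TAc$, where $A$ is positive definite
and the minimum is over columns with $c_1=1$.

First take $A=T$, and introduce the scalar product
$\langle u,u'\rangle=\int k^2uu'E^{-3}dk$. For $u=1+\sum_{i>1}c_if_i$, the tadpole
condition (\ref{gap}) gives $\langle u,E^2\rangle=J_{-1}$. Also
$\langle E^2,E^2\rangle=J_1$. By the Cauchy--Schwarz inequality,
$\langle u,u\rangle\ge J_{-1}^2/J_1$. Hence
\begin{equation}
(T^{-1})_{11}\le\frac{2\pi^2J_1}{N_cJ_{-1}^2}=\frac{1+\kappa}{T_{11}}.
\label{CS}
\end{equation}
Equality holds exactly when the excited form factors span $1-E^2J_{-1}/J_1$. This
function is proportional to $1+dk^2$ with $d=-1.784$ GeV$^{-2}$. The standard form
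factor is therefore the extremal one.

Next take $A=K^{-1}$. Since $c^Thc\ge h_{11}$ for $c_1=1$,
\begin{equation}
\frac1{K_{11}}\ge\frac1{T_{11}}+m^2h_{11}.
\label{K11}
\end{equation}
Inserting (\ref{CS}) and (\ref{K11}) into (\ref{D1}) gives
$\Delta\le\kappa K_{11}/T_{11}$. This is the first inequality in (\ref{main}).

For the second inequality we put $m=1$. We must prove that
$P\equiv J_1-J_{-1}^2/J_{-3}$ is less than $J_{-1}^2$. Let $\ell=J_{-1}/J_{-3}$,
and let $k$ and $E$ now denote their values at the cutoff. Then
\begin{equation}
\frac{dP}{dk}=\frac{k^2}{E^3}(E^2-\ell)^2.
\end{equation}
We have $\ell\le E^2$, because $\ell$ is an average of the squared energy. We also
have $\ell\ge E$, because by (\ref{J})
\begin{equation}
2(J_{-1}-EJ_{-3})=\sum_{n\ge1}(4^n-4n)\frac{t^{2n+1}}{(2n+1)!}\ge0.
\end{equation}
Thus $dP/dk\le(E-1)^2k^2/E$. Further, $(E-1)^2<2J_{-1}$, since both sides vanish at
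$k=0$ and their derivatives satisfy $2(E-1)k/E<2k^2/E$. It follows that
$dP/dk<dJ_{-1}^2/dk$. Integration from $k=0$ completes the proof.

The constant in the last member of (\ref{main}) cannot be lowered, because
$P/J_{-1}^2\to1$ as $\Lambda_3/m\to\infty$.

\subsection{Exact quark loops}

The derivative expansion is questionable at $s=M_{\pi'}^2$. We now show that
(\ref{main}) does not depend on it.

In the space $L^2(0,\Lambda_3)$ define
\begin{equation}
\phi_i(k)=\Big(\frac{2N_c}{\pi^2E}\Big)^{1/2}kf_i(k),\qquad
\Phi=(\phi_1,\dots,\phi_N),
\end{equation}
and let $H$ be multiplication by $4E^2$. Then $U=\Phi^T\Phi$ and
$T(s)=\Phi^T(H-s)^{-1}\Phi$. Introduce the operators
\begin{equation}
H'=H+m^2\Phi h\Phi^T,\qquad C=1-\Phi g\Phi^T.
\end{equation}
The formula for the inverse of a finite-rank perturbation gives
\begin{equation}
K(s)=\Phi^T(H'-s)^{-1}\Phi,\qquad C^{-1}=1+\Phi\mathcal M^{-1}\Phi^T.
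\end{equation}
In particular, both $H'$ and $C$ are positive definite. Applying the same formula to
(\ref{Pi}), we obtain
\begin{equation}
\Pi(s)=m^2\phi_1^T(H'-sC^{-1})^{-1}\phi_1
=\xi^T\big(C^{1/2}H'C^{1/2}-s\big)^{-1}\xi,\qquad \xi=mC^{1/2}\phi_1.
\end{equation}
So $s\,d\nu$ is the spectral measure of the positive operator $C^{1/2}H'C^{1/2}$
in the state $\xi$. It includes the quark-antiquark continuum.

The gap equation (\ref{gap}) reads $mC\phi_1=m_0\phi_1$. With it the moments are
\begin{eqnarray}
&&S_0=\Pi(0)=m^2K_{11},\qquad S_1=\xi^T\xi=mm_0U_{11},\nonumber\\
&&S_2=m_0^2\phi_1^TH'\phi_1=m_0^2\Big(\frac{8N_c}{\pi^2}J_1+m^2h_{11}U_{11}^2\Big).
\end{eqnarray}
Since $U_{11}=2N_cJ_{-1}/\pi^2$, we arrive at
\begin{equation}
1+\Delta=K_{11}\Big[\frac{1+\kappa}{T_{11}}+m^2h_{11}\Big].
\label{D3}
\end{equation}
This is (\ref{D1}) with equality in (\ref{CS}). Together with (\ref{K11}), it
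proves (\ref{main}) for the exact loops.

The same calculation applies when the tadpole condition is dropped, so that the
mass is a function $m(k)$. Suppose that $h_{11}$ is the only axial-vector coupling.
Then $m\phi_1$ is replaced by $\chi=m(k)\phi_1$, the gap equation is
$C\chi=m_0\phi_1$, and $H'=H+h_{11}\chi\chi^T$. We get
\begin{equation}
\frac1{S_0}=\frac1{F_0^2}+h_{11},\qquad
\frac{S_2}{S_1^2}=\frac{\phi_1^TH\phi_1}{(\phi_1^T\chi)^2}+h_{11},\qquad
F_0^2=\chi^TH^{-1}\chi.
\end{equation}
Therefore, for any pseudoscalar kernel,
\begin{equation}
\Delta=\frac{S_0}{F_0^2}\left[\frac{\int k^2E\,dk\,\int k^2m(k)^2E^{-3}dk}
{\big(\int k^2m(k)E^{-1}dk\big)^2}-1\right].
\label{run}
\end{equation}
The bracket can be large if $m(k)$ falls quickly. Thus the constant mass is
essential for the cutoff-independent part of (\ref{main}).

\subsection{The bound on the decay width}

Write $d\nu=F_\pi^2\delta(s-m_\pi^2)ds+d\nu_c$ and
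$dx=s\,d\nu_c/(F_\pi^2m_\pi^2)$. We impose two physical requirements:
\begin{itemize}
\item[(i)] no state other than the pion lies below $3m_\pi$;
\item[(ii)] the pion gives at least half of $S_1$, that is, $x\equiv\int dx\le1$.
\end{itemize}
We claim that if $\Delta\le\bar\Delta\le16/9$, then for every $M\ge3m_\pi$
\begin{equation}
\int_{s\ge M^2}d\nu\le F_\pi^2\,r^2(\bar\Delta,M).
\label{tail}
\end{equation}

Indeed,
\begin{equation}
S_0S_2-S_1^2=\frac12\iint(s-s')^2d\nu(s)d\nu(s')\ge F_\pi^2\int(s-m_\pi^2)^2d\nu_c.
\end{equation}
With $\lambda(s)=(s-m_\pi^2)^2/(sm_\pi^2)$ this becomes
$\int\lambda\,dx\le\bar\Delta(1+x)^2$. The function $\lambda$ increases for
$s>m_\pi^2$, and $\lambda(9m_\pi^2)=64/9$. Split $x=x_<+x_>$ into the parts with
$s<M^2$ and $s\ge M^2$. Using (i) and (ii),
\begin{equation}
\frac{64}9x_<+\lambda(M^2)x_>\le\bar\Delta(1+x_<+x_>)^2
\le\bar\Delta(1+x_>)^2+4\bar\Delta x_<.
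\end{equation}
Since $4\bar\Delta\le64/9$, we conclude that
$x_>/(1+x_>)^2\le\bar\Delta/\lambda(M^2)$. The left side increases on $[0,1]$. By
(\ref{quad}), equality occurs at $x_>=r^2M^2/m_\pi^2$. Finally,
$\int_{s\ge M^2}d\nu\le F_\pi^2m_\pi^2x_>/M^2$, which proves (\ref{tail}).

The weight in (\ref{width}) decreases with $s$. Hence, for
$\bar\Delta=\kappa S_0/F_0^2$ and $M_{\pi'}<m_\tau$,
\begin{eqnarray}
F_{\pi'}&\le&F_\pi\,r(\bar\Delta,M_{\pi'}),\nonumber\\
\Gamma_{J=0}(s\ge M_{\pi'}^2)&\le&\frac{G_F^2|V_{ud}|^2m_\tau^3}{8\pi}
\Big(1-\frac{M_{\pi'}^2}{m_\tau^2}\Big)^2F_\pi^2\,r^2(\bar\Delta,M_{\pi'}).
\label{final}
\end{eqnarray}
The second line bounds the $\pi'$, all heavier states and the continuum above it
together.

Both bounds are optimal at given $m$, $\Lambda_3$, $S_0$, $m_\pi$ and $M_{\pi'}$.
To see this, take the expanded model with $N=2$, $f_2=1+dk^2$ and $h_{22}=0$, and
fix $h_{11}$ by $S_0$. Then (\ref{CS}) and (\ref{K11}) are equalities. Positive
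values of $\mathcal M_{11}$ and $\mathcal M_{22}$ that give the two masses exist
whenever the square root in (\ref{r}) is real. The choice with the smaller
$\mathcal M_{11}$ gives $F_{\pi'}/F_\pi=r(\bar\Delta,M_{\pi'})$. This is the model
of \cite{VEN}, so no added excitation or change of form factor can raise its result.

For numerical use we must replace $S_0$ by $F_\pi^2$. Conditions (i) and (ii) give
$S_0\le\frac{10}9F_\pi^2$. For $m=280$ MeV and $F_\pi=93$ MeV, (\ref{main}) then
gives $\Delta<0.81$. Applying (\ref{tail}) at $M=3m_\pi$ improves the estimate to
$S_0<1.02F_\pi^2$. As a result,
\begin{eqnarray}
\Lambda_3=1.03\ {\rm GeV}:&&\quad\Delta<0.299,\qquad F_{\pi'}<0.60\ {\rm MeV},\nonumber\\
{\rm any}\ \Lambda_3:&&\quad\Delta<0.741,\qquad F_{\pi'}<0.95\ {\rm MeV}.
\end{eqnarray}
At leading order in $m_\pi^2$ the cutoff-independent bound has the simple form
\begin{equation}
F_{\pi'}<\pi\sqrt{\frac2{N_c}}\;\frac{F_\pi^2\,m_\pi^2}{m\,M_{\pi'}^2}.
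\label{simple}
\end{equation}

Allowing $h_{1i}\ne0$, as in the prescription of \cite{AV}, changes little. For any
$h\ge0$ we have $m^2h\le(Z-1)T^{-1}$, where $Z$ belongs to the lightest axial-vector
meson. Then (\ref{CS}) with (\ref{D1}) or (\ref{D3}) gives
$1+\Delta\le Z(1+\kappa)S_0/F_0^2$. For the standard parameters and
$M_{a_1}=1230$ MeV this yields $F_{\pi'}<0.74$ MeV.

\section{The decay $\tau\to\pi'\nu_\tau$ in QCD}

Equation (\ref{width}) and the positivity of $\nu$ also hold in QCD. There the
moments $S_j$ diverge, and we use instead the Borel transform
\begin{equation}
L=2\int s^2e^{-s/M_B^2}d\nu(s).
\end{equation}
Its positivity is a standard source of lower bounds on quark masses
\cite{BNRY,LRT}. Here we take the masses from the lattice and bound the decay
constant, as was done for charmed mesons in \cite{Khod}.

Subtract the pion term $L_\pi=2F_\pi^2m_\pi^4e^{-m_\pi^2/M_B^2}$. A narrow state of
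mass $M$ then obeys
\begin{equation}
F^2\le F_{\max}^2(M)=\frac{(L-L_\pi)\,e^{M^2/M_B^2}}{2M^4}.
\label{Fmax}
\end{equation}
The ratio of the weights in $\Gamma_{J=0}$ and $L$ is proportional to
$(1-s/m_\tau^2)^2s^{-2}e^{s/M_B^2}$. Its logarithmic derivative is
\begin{equation}
\frac1{M_B^2}-\frac2s-\frac2{m_\tau^2-s}\le\frac1{M_B^2}-\frac8{m_\tau^2}.
\end{equation}
This is negative for $M_B^2>m_\tau^2/8$. Therefore, for any line shape and
$m_\pi<M<m_\tau$,
\begin{equation}
\Gamma_{J=0}(s\ge M^2)\le\frac{G_F^2|V_{ud}|^2m_\tau^3}{8\pi}
\Big(1-\frac{M^2}{m_\tau^2}\Big)^2F_{\max}^2(M).
\label{incl}
\end{equation}

We write $L=(1+\eta)L_0$, where $L_0$ is the five-loop result
\cite{BCK,CK,Narison}:
\begin{equation}
L_0=\frac3{8\pi^2}(m_u+m_d)^2M_B^4
\big(1+4.821a_s+21.98a_s^2+53.14a_s^3-31.6a_s^4\big).
\label{L0}
\end{equation}
The $\overline{\rm MS}$ masses and $a_s=\alpha_s/\pi$ are taken at the scale $M_B$,
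and we choose $M_B^2=1.5$ GeV$^2$. The lattice averages \cite{FLAG} are
$(m_u+m_d)/2=3.387(39)$ MeV at 2 GeV and $\Lambda^{(3)}=338(10)$ MeV. Five-loop
running gives $a_s(2\ {\rm GeV})=0.0945$, $a_s(M_B)=0.1293$ and
$(m_u+m_d)(M_B)=8.116$ MeV. The series in (\ref{L0}) is
$1+0.623+0.367+0.115-0.009\approx2.097$.

For the pion we take $m_\pi=135$ MeV and $F_\pi=92.2$ MeV. These lower values make
the bound weaker. Then $L_0=11.81\cdot10^{-6}$ GeV$^6$ and
$L_\pi=5.58\cdot10^{-6}$ GeV$^6$, so that
\begin{equation}
F_{\max}^2(1.3\ {\rm GeV})=(3.36+6.38\,\eta)\ {\rm MeV}^2.
\label{eta}
\end{equation}

The size of $\eta$ has to be estimated. We use Eqs.~(8)--(10) and (13) of
\cite{Narison}, with $\langle\alpha_sG^2\rangle=0.07$ GeV$^4$,
$\rho\alpha_s\langle\bar qq\rangle^2=5.8\cdot10^{-4}$ GeV$^6$ and the instanton
size $(0.6\ {\rm GeV})^{-1}$ of \cite{MK}. The condensates of dimension four and six
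then contribute 0.026 and 0.028 to $\eta$, and instantons contribute 0.056.

We assign errors of 100\% to the sum of the condensates and to the instanton term.
We take the whole $a_s^3$ term, 0.055, as the truncation error. The errors from
$\Lambda^{(3)}$ and the quark mass are 0.030 and 0.023. Adding in quadrature gives
$\eta=0.11\pm0.10$. At the central value, $F_{\pi'}\le2.0$ MeV. Assuming only
$\eta\le0.3$, we obtain
\begin{eqnarray}
F_{\pi'}&<&2.3\ {\rm MeV},\nonumber\\
B_{J=0}(\sqrt s\ge1.3\ {\rm GeV})&<&1.5\cdot10^{-5},\qquad
B_{J=0}(\sqrt s\ge1.0\ {\rm GeV})<5.7\cdot10^{-5}.
\end{eqnarray}
Both branching fractions are summed over all channels, and both are below the CLEO
limits for single channels. To reach $F_{\pi'}=4.68$ MeV, (\ref{eta}) would need
$\eta\ge2.9$, that is, nearly four times the perturbative result.

\begin{table}[!htb]
\caption{Results for $M_{\pi'}=1300$ MeV. The model rows use $m=280$ MeV. The
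bounds on the width and on the branching fraction $B$ include all spin-zero states
of the non-strange axial current above 1300 MeV.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $F_{\pi'}$, MeV & width, MeV & $B$\\ \hline
Ref.~\cite{AV} & 4.68 & $2.21\cdot10^{-13}$ & $9.7\cdot10^{-5}$\\
Ref.~\cite{VPN} & 5 & $1.04\cdot10^{-13}$ & $4.6\cdot10^{-5}$\\
$N=2$, inputs of \cite{AV} & 0.60 & $2.2\cdot10^{-15}$ & $9.9\cdot10^{-7}$\\
$N=2$, $h$ from $M_\rho$ and $M_{\rho'}$ & 0.48 & $1.4\cdot10^{-15}$ & $6.3\cdot10^{-7}$\\
any $N$ and $f_i$, $\Lambda_3=1.03$ GeV & $<0.60$ & $<2.3\cdot10^{-15}$ & $<1.0\cdot10^{-6}$\\
any $N$, $f_i$ and $\Lambda_3$ & $<0.95$ & $<5.6\cdot10^{-15}$ & $<2.5\cdot10^{-6}$\\
QCD, $\eta\le0.3$ & $<2.3$ & $<3.3\cdot10^{-14}$ & $<1.5\cdot10^{-5}$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}

The numerical results are collected in Table~\ref{tab}. When the transitions to
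axial-vector mesons are summed in agreement with the Ward identity, they reduce
$F_{\pi'}/F_\pi$. For one radial excitation the exact answer is given by
(\ref{D2}) and (\ref{r}). For any number of excitations and any form factors
compatible with a constant quark mass, the optimal bound is (\ref{final}). It holds
with or without the derivative expansion, and it implies the cutoff-independent
limit (\ref{simple}).

These statements are exact within the model at leading order in $1/N_c$, under
conditions (i) and (ii). They are not predictions of QCD. The sum rule estimates of
1.6--2.2 MeV \cite{MK,Narison} lie above the largest value the model can give at
$m=280$ MeV. If those estimates are confirmed, no choice of form factors or cutoff
can repair the model with this constant mass. Equation (\ref{run}) shows how a
running mass can avoid the restriction.

The QCD inequalities (\ref{Fmax}) and (\ref{incl}) are exact, but their numerical
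values rest on the estimate $\eta\le0.3$, which is not a theorem. They are limits
and do not determine $F_{\pi'}$. A lattice calculation of $L$ at the physical pion
mass would remove this assumption. With the present inputs they exclude the values
of \cite{AV,VPN} independently of the model.

\end{document}
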